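\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\major}{\mathfrak{M}}
\newcommand{\minor}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{Deligne}{Deligne's Theorem}
\newtheorem*{Weyl}{Birch's Weyl Inequality}

\title{Discrete restriction for forms in many variables via auxiliary congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the loss-free supercritical discrete restriction estimate for the level sets of any
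integral form of degree $k\ge3$ and large Birch rank $B$ when $p>2+c_k/B+O_k(B^{-2})$, where
$c_k\sim2^k$. Cook, Hughes and Palsson obtained $c_k=12k^2(k-1)2^k$ for positive definite forms.
Our range is optimal, up to the endpoint, for the class of cubic forms, and a variant is optimal
to first order for a Zariski open class of quartic forms. We also disprove the conjecture of Cook,
Hughes and Palsson in every even degree $k\ge4$.
\end{abstract}

\maketitle

% ---
\section{Introduction}
% ---

This paper concerns discrete restriction to the level sets of a form
$Q\in\Z[x_1,\dots,x_d]$ of degree $k\ge3$. For $\lambda\in\Z$, $N\ge2$ and $a:\Z^d\to\C$, put
\[
V:=\{x\in\Z^d\cap[-N,N]^d: Q(x)=\lambda\},
\qquad
Ea(\xi):=\sum_{x\in V}a(x)e(x\cdot\xi).
\]
If $Q$ is positive definite and $N$ is a suitable multiple of $\lambda^{1/k}$, then $V$ is the
entire level set. The \emph{Birch rank} of a form $F$ in $d$ variables is
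\[
\rk(F):=d-\dim\{x:\nabla F(x)=0\},
\]
computed over an algebraic closure, and $F$ is \emph{nonsingular} if $\rk(F)=d$. We write
$B:=\rk(Q)$. When $B>(k-1)2^k$ and there are no local obstructions, $V$ has about $N^{d-k}$
points \cite{Birch}. The choice $a\equiv1$ then shows that the power of $N$ in
\begin{equation}\label{eq:main}
\|Ea\|_{L^p(\T^d)}\lesssim_{Q,p}N^{\frac{d-k}{2}-\frac dp}\|a\|_{\ell^2(\Z^d)}
\end{equation}
cannot be lowered. The problem is to find the exponents $p$ for which \eqref{eq:main} holds
uniformly in $\lambda$ and $N$. Cook, Hughes and Palsson proposed the following answer, together
with a stronger version without the $\epsilon$.

\begin{conjecture}[\cite{CHP}]\label{conj}
If $Q$ is positive definite, $d>2k$ and $N\eqsim\lambda^{1/k}$, then
\[
\|Ea\|_{L^p(\T^d)}\lesssim_{Q,p,\epsilon}N^\epsilon\bigl(1+N^{\frac{d-k}{2}-\frac dp}\bigr)\|a\|_{\ell^2(\Z^d)}
\]
for all $1\le p\le\infty$ and $\epsilon>0$.
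\end{conjecture}

Using Magyar's decomposition \cite{Magyar}, they proved in \cite[Theorem 1]{CHP} that
\eqref{eq:main} holds for positive definite $Q$ when
\begin{equation}\label{eq:CHP}
B>(k-1)2^k\qquad\text{and}\qquad p>2+\frac{12k^2(k-1)2^k}{B-(k-1)2^k}.
\end{equation}
Much more is known for the sphere; see \cite{BD,Pezzi}. For general forms of higher degree we know
of no later improvement of \eqref{eq:CHP}. There has, however, been progress on the underlying
counting problem: following \cite{BH,BP}, Diao and Wurzinger \cite{DW} recently relaxed Birch's
condition to $B>2^{k+1}-4$.

Our first result involves the parameters
\[
\beta_k:=2^{k+1}-4,\quad
n_k:=2^{\frac k2-1},\quad
\sigma_k:=\Bigl(1+\frac1{n_k}\Bigr)(2^{k-1}+n_k-2),\quad
\delta_Q:=\frac{k(k-1)2^k}{B-\beta_k}.
\]
Thus $\sigma_3=3+2\sqrt2$, $\sigma_4=12$ and $\sigma_k=2^{k-1}+O(2^{k/2})$.

\begin{theorem}\label{thm:main}
Let $Q$ be an integral form of degree $k\ge3$, definite or not, with $B>\beta_k$. Put
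\[
s:=\min\bigl\{\beta_k,\ \max\{2k,\,(1+\delta_Q)\sigma_k\}\bigr\}.
\]
If $p>2+\frac{2s}{B-s}$, then \eqref{eq:main} holds for all $\lambda\in\Z$ and $N\ge2$.
\end{theorem}

This range is strictly larger than \eqref{eq:CHP} whenever the latter applies. For every even $B$
there are forms for which \eqref{eq:main} fails whenever $p<2B/(B-2k)$; see
Section~\ref{sec:lower}. Since $(1+\delta_Q)\sigma_3<6$ for $B\ge1650$, we reach this limit in
degree three.

\begin{corollary}\label{cor:cubic}
For every integral cubic form with $B\ge1650$, the estimate \eqref{eq:main} holds for all
$p>2B/(B-6)$.
\end{corollary}

The table records $c_k$ when each range is written as $p>2+(c_k+o(1))/B$ with $B\to\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
 & $k=3$ & $k=4$ & $k=6$ & $k\to\infty$\\ \hline
\cite{CHP} (positive definite forms) & -- & $9216$ & $138240$ & $\sim12k^32^k$\\
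Tomas--Stein with the method of \cite{DW} & $24$ & $56$ & $248$ & $\sim2^{k+2}$\\
Theorem~\ref{thm:main} & $12$ & $24$ & $85$ & $\sim2^k$\\
Necessary for the class of all forms & $12$ & $16$ & $24$ & $4k$
\end{tabular}
\end{center}
The second row corresponds to $s=\beta_k$, and we claim little novelty for that case. The main
content of Theorem~\ref{thm:main} is the other value of $s$.

Our second result gives a better constant when no directional derivative of $Q$ is very singular.
Define
\[
B':=\min_{h\in\C^d\setminus\{0\}}\rk(h\cdot\nabla Q).
\]

\begin{theorem}\label{thm:generic}
Let $Q$ be a nonsingular integral form of degree $k\ge4$ in $d>\beta_k$ variables. If
$(1-\frac2p)B'>(1+\delta_Q)2^{k-1}$, then \eqref{eq:main} holds for all $\lambda\in\Z$ and $N\ge2$.
\end{theorem}

Call $Q$ \emph{generic} if it is nonsingular and $B'\ge d-2\sqrt d$. For generic forms and large
$d$, Theorem~\ref{thm:generic} gives the range $p>2+2^k/d+O_k(d^{-3/2})$.
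Proposition~\ref{prop:generic} justifies the name. It also shows that, for the class of generic
quartic forms, the constant $16$ in this range cannot be reduced.

The examples behind these optimality statements are indefinite. Our third result shows that a
similar obstruction occurs for definite forms.

\begin{theorem}\label{thm:false}
Let $k\ge4$ be even and let $d>2k$ be odd. There is a nonsingular, positive definite, integral form
of degree $k$ in $d$ variables for which Conjecture~\ref{conj} fails at every $p$ with
\[
\frac4{d+1}<1-\frac2p<\frac{2(k-2)}{d-1}.
\]
This range contains the conjectured critical exponent $2d/(d-k)$.
\end{theorem}

In view of these examples, it is natural to ask whether \eqref{eq:main} holds for
$p>2B/(B-2k)$ in every degree once $B$ is large. We prove this for $k=3$, and to first order for
generic quartic forms. The general case remains open, as does the exact range for positive definite
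forms.

A few words on the proof. Bourgain's version of the Tomas--Stein method \cite{Bourgain} reduces
\eqref{eq:main} to an upper bound for the mass of $V$ under a certain positive measure. Positivity
allows us to replace the equation $Q(x)=\lambda$ by congruences to primes of our choosing. For
counting points this device, combined with the $q$-analogue of van der Corput's method, is due to
Heath-Brown \cite{HB} and was iterated by Marmon \cite{Marmon}. Our main new step is to perform the
first differencing on a Hilbert--Schmidt norm of the Tomas--Stein operator, and not on the
supremum of its kernel. For large $k$, the congruences and the Hilbert--Schmidt norm each gain a
factor of two over $\beta_k$. We also need a major arc estimate valid in the whole range
$p>2B/(B-2k)$.

\subsection{Organization of the paper}
Notation is fixed in Section~\ref{sec:notation}. Section~\ref{sec:lower} contains the examples,
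including the proof of Theorem~\ref{thm:false}. In Section~\ref{sec:TS} we deduce
Theorems~\ref{thm:main} and~\ref{thm:generic} from two estimates, Theorems~\ref{thm:circle}
and~\ref{thm:large}. Section~\ref{sec:sums} collects the exponential sum bounds used for both. The
two estimates are proved in Sections~\ref{sec:circle} and~\ref{sec:large}.

% ---
\section{Notation}\label{sec:notation}
% ---

\begin{itemize}
\item We put $e(t):=e^{2\pi it}$ and $\theta:=1-2/p$. For $f:\T^d\to\C$ we put
$\widehat f(x):=\int f(\xi)e(-x\cdot\xi)\dd\xi$.
\item $|x|$ is the maximum norm of a vector, and $|A|$ is the Lebesgue measure of a set.
\item Constants in $\lesssim$, $\eqsim$ and $O(\cdot)$ may depend on $Q$ and on fixed exponents such
as $p$ and $\epsilon$, but never on $N$ or $\lambda$.
\item A \emph{weight} is a smooth function supported in $[-2,2]^d$ whose derivatives of each order,
including order zero, are $O(1)$. We fix a weight $0\le w\le1$ equal to $1$ on $[-1,1]^d$.
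\item The letter $\ell$ denotes a prime. A prime is \emph{large} if it exceeds a suitable constant
depending on $Q$. In particular, reduction modulo a large prime preserves $B$ and $B'$.
\item When we choose boundedly many primes $\ell_i\eqsim P_i$ with $1\le P_i\le N^{O(1)}$, we take
them from disjoint intervals $(C_iP_i,2C_iP_i]$, $C_i\eqsim1$, all of whose primes are large. There
are $\gtrsim P_i/\log N$ choices for $\ell_i$.
\item $\omega$ and $\omega_\ell$ are the indicator functions of the sets of $x\in\Z^d$ with
$Q(x)=\lambda$ and with $Q(x)\equiv\lambda\pmod\ell$. Thus $\omega\le\omega_\ell$ and
\begin{equation}\label{eq:omega}
\omega_\ell-\frac1\ell=\frac1\ell\sum_{a=1}^{\ell-1}e\Bigl(\frac{a(Q-\lambda)}\ell\Bigr).
\end{equation}
\end{itemize}

% ---
\section{Linear sections and lower bounds}\label{sec:lower}
% ---

Suppose that $\Lambda\subset V$ lies in a coordinate subspace of dimension $m$, and take
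$a=\one_\Lambda$. Then $|Ea(\xi)|\gtrsim\#\Lambda$ whenever the corresponding $m$ coordinates of
$\xi$ are bounded by a small multiple of $1/N$. Hence
\begin{equation}\label{eq:lower}
\|Ea\|_p\gtrsim(\#\Lambda)^{1/2}N^{-m/p}\|a\|_2.
\end{equation}
If $Q$ vanishes on a coordinate subspace of dimension $d/2$ and $\lambda=0$, this gives
$\|Ea\|_p\gtrsim N^{d\theta/4}\|a\|_2$. The power in \eqref{eq:main} is $N^{(d\theta-k)/2}$, so
\eqref{eq:main} fails when $d\theta<2k$, that is, when $p<2d/(d-2k)$. A nonsingular example is
\begin{equation}\label{eq:fermat}
\sum_{i=1}^{d/2}\bigl((x_i+x_{i+d/2})^k-(x_i-x_{i+d/2})^k\bigr).
\end{equation}
For definite forms we use a sphere in place of the subspace.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Write $d=2m-1$ and use coordinates $(x,y)\in\C^m\times\C^{m-1}$. Let $\mathcal F$ be the linear space
of forms of degree $k$ whose restriction to $y=0$ is a scalar multiple of $(x\cdot x)^{k/2}$. Its
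base locus is the projective variety $Z=\{y=0,\ x\cdot x=0\}$. By Bertini's theorem, a general member
of $\mathcal F$ has no singular point outside $Z$. The member
\[
(x\cdot x)^{k/2}+\sum_{i=1}^{m-1}y_ix_i^{k-1}
\]
has no singular point on $Z$, since $x_1=\dots=x_{m-1}=x\cdot x=0$ forces $x=0$. As $Z$ is
projective, this property is Zariski open. So a general member of $\mathcal F$ is nonsingular. The
positive definite members form an open subset of the real points of $\mathcal F$, containing
$(x\cdot x)^{k/2}+(y\cdot y)^{k/2}$. Choosing a rational point and clearing denominators, we obtain a
nonsingular, positive definite, integral $Q\in\mathcal F$.

By the pigeonhole principle, $x\cdot x$ is constant on a set of $\gtrsim N^{m-2}$ integer points of
$[N/2,N]^m$. On this set $Q(x,0)$ takes a single value $\lambda\eqsim N^k$. Now \eqref{eq:lower}
gives $\|Ea\|_p\gtrsim N^{m\theta/2-1}\|a\|_2$. The exponent is positive when $\theta>2/m$, and it
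exceeds $(d\theta-k)/2$ when $\theta<(k-2)/(m-1)$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $k\ge4$ and $d>2k$. The generic forms contain a nonempty Zariski open set. If $d$ is even, there
is a generic integral form for which \eqref{eq:main} fails whenever $p<2d/(d-2k)$.
\end{proposition}

\begin{proof}
Let $L$ be a coordinate subspace of dimension $0$ or $d/2$, and let $\mathcal F$ be the space of forms
of degree $k$ vanishing on $L$. It suffices to show that a general $Q\in\mathcal F$ is generic. It is
nonsingular, by \eqref{eq:fermat} in the case $\dim L=d/2$.

For $h\ne0$, every form $G$ of degree $k-1$ vanishing on $L$ equals $h\cdot\nabla Q$ for some
$Q\in\mathcal F$. Indeed, take $Q(x)=\int_0^{l(x)}G(x-uh)\dd u$, where $l$ is a linear form with
$l(h)=1$, chosen to vanish on $L$ if $h\notin L$.

Put $t=\lceil\sqrt d\rceil$. Call a $t$-tuple of vectors \emph{admissible} if the vectors are
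independent modulo $L$, or if they are independent and lie in $L$. These two types form varieties of
dimensions $td$ and $td/2$. Fix $h$ and an admissible tuple, and choose coordinates adapted to $L$ in
which the tuple consists of the first $t$ basis vectors. The gradient of $h\cdot\nabla Q$ vanishes on
the tuple only if $h\cdot\nabla Q$ contains no monomial $x_i^{k-2}x_j$ with $i\le t$. These monomials
are distinct because $k\ge4$. For the two types, $td$ and $td/2$ of them respectively vanish on $L$.
By the previous paragraph they impose independent conditions on $Q$. Hence the variety of all such
triples $(Q,[h],\text{tuple})$ has dimension at most $\dim\mathcal F+d-1$. Its fibre over a general
$Q$ has dimension at most $d-1<t^2$.

Suppose that, for such a $Q$ and some $h\ne0$, the cone $\{\nabla(h\cdot\nabla Q)=0\}$ has an
irreducible component $\Sigma$ of dimension at least $2t-1$. Either $\Sigma$ spans at least $t$
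dimensions modulo $L$, or $\Sigma\cap L$ is cut out of $\Sigma$ by at most $t-1$ linear equations and
so has dimension at least $t$. In both cases the admissible tuples in $\Sigma$ form a family of
dimension at least $t^2$, a contradiction. Therefore $B'\ge d-2(t-1)\ge d-2\sqrt d$.
\end{proof}

% ---
\section{The Tomas--Stein reduction}\label{sec:TS}
% ---

From now on $B>\beta_k$. Let $A\subset\T^d$ have positive measure, let $|f|\le\one_A$, and put
$M:=N^d|A|$. All estimates below are uniform in $A$ and $f$. For $\phi:\Z^d\to\C$ define
\[
K_\phi(\xi):=\sum_{x}w(x/N)\phi(x)e(x\cdot\xi)
\]
and
\begin{equation}\label{eq:mu}
\mu[\phi]:=\frac1{|A|}\sum_xw(x/N)\phi(x)|\widehat f(x)|^2
=\frac1{|A|}\iint\overline{f(\xi)}f(\xi')K_\phi(\xi-\xi')\dd\xi\dd\xi'.
\end{equation}
By Plancherel's theorem, $\mu$ is a positive measure of mass at most $1$. With
\[
S(\alpha):=N^{-d}\sup_{\xi}\Bigl|\sum_xw(x/N)e(\alpha Q(x)+x\cdot\xi)\Bigr|,
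\]
it follows that
\begin{equation}\label{eq:trivial}
|\mu[e(\alpha Q)]|\le\min\{1,MS(\alpha)\}\le(MS(\alpha))^\theta\qquad(0<\theta\le1).
\end{equation}

\begin{lemma}\label{lem:TS}
Let $2<p\le\infty$. Suppose that for all $A$ and $f$ we have
\begin{equation}\label{eq:goal}
\mu[\omega]\lesssim N^{-k}M^\theta.
\end{equation}
Then \eqref{eq:main} holds with weak $L^p$ in place of $L^p$.
\end{lemma}

\begin{proof}
Let $\|a\|_2=1$ and $t>0$. Take $A=\{|Ea|>t\}$ and $f=\one_AEa/|Ea|$, and assume that $|A|>0$. Then
\[
t|A|\le\int Ea\cdot\overline f=\sum_{x\in V}a(x)\overline{\widehat f(x)}\le(|A|\mu[\omega])^{1/2}.
\]
By \eqref{eq:goal}, $t^2|A|^{1-\theta}\lesssim N^{d\theta-k}$. This is the claim, since
$1-\theta=2/p$.
\end{proof}

For small $M$ we prove \eqref{eq:goal} by the circle method. Let $\major$ be the set of
$\alpha\in\T$ such that $|q\alpha-a|\le N^{1-k}$ for some coprime integers $a$ and $q$ with
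$1\le q\le N$. Let $\minor$ be its complement.

\begin{theorem}\label{thm:circle}
Let $0<\theta\le1$.
\begin{enumerate}
\item[(a)] If $B\theta>2k$, then $\int_\major S(\alpha)^\theta\dd\alpha\lesssim N^{-k}$.
\item[(b)] If $B\theta>\beta_k$, then $\int_\minor S(\alpha)^\theta\dd\alpha\lesssim N^{-k-u}$ for
every $u<\frac{B\theta-\beta_k}{(k-1)2^{k-1}}$.
\end{enumerate}
\end{theorem}

For large $M$ we use congruences. To treat Theorems~\ref{thm:main} and~\ref{thm:generic} together,
set
\[
(b,n,\tau):=
\begin{cases}
\bigl(B,\ n_k,\ \frac{n_k}{n_k+1}\bigr)&\text{in the setting of Theorem~\ref{thm:main}},\\
(B',\ 2,\ 1)&\text{in the setting of Theorem~\ref{thm:generic}},
\end{cases}
\qquad
\sigma:=\frac{2^{k-1}+n-2}{\tau}.
\]
Then $b\le B$, and $\sigma$ equals $\sigma_k$ or $2^{k-1}$ respectively.

\begin{theorem}\label{thm:large}
If $Y>1$ satisfies $MY^{-b}\le N^{-2k}$ and $Y^\sigma\le N^{k-1}$, then
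\[
\mu[\omega]\lesssim N^{-k}Y^\sigma\log N.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:generic} assuming
Theorems~\ref{thm:circle} and~\ref{thm:large}]
By orthogonality, $\mu[\omega]\le\int_\T|\mu[e(\alpha Q)]|\dd\alpha$. If $B\theta>\beta_k$, then also
$B\theta>2k$, and \eqref{eq:goal} follows from \eqref{eq:trivial} and Theorem~\ref{thm:circle}. This
includes the case $p=\infty$.

In the remaining cases of both theorems, $B\theta>2k$ and $b\theta>(1+\delta_Q)\sigma$. By the
definition of $\delta_Q$, we can choose $u$ with
\[
0<u<\frac{B-\beta_k}{(k-1)2^{k-1}}
\qquad\text{and}\qquad
\theta':=\frac\sigma b\Bigl(1+\frac{2k}u\Bigr)<\theta.
\]
We verify \eqref{eq:goal} in three ranges.

If $M\le N^u$, we use Theorem~\ref{thm:circle}(a), and Theorem~\ref{thm:circle}(b) with exponent $1$.
Since $MN^{-u}\le(MN^{-u})^\theta\le M^\theta$, we get
\[
\mu[\omega]\le M^\theta\int_\major S^\theta+M\int_\minor S
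\lesssim N^{-k}(M^\theta+MN^{-u})\lesssim N^{-k}M^\theta.
\]

If $M>N^u$ and $M^\theta\le N^{k-1}$, take $Y=(MN^{2k})^{1/b}$. Then
$Y^\sigma\le M^{\theta'}\le N^{k-1}$ and $Y^\sigma\log N\lesssim M^\theta$, so
Theorem~\ref{thm:large} gives \eqref{eq:goal}.

If $M^\theta>N^{k-1}$, take a prime $\ell\eqsim N$. The estimate \eqref{eq:Saq} below gives
$S(a/\ell)\lesssim N^{-B/2}$ for $\ell\nmid a$. By \eqref{eq:omega} and \eqref{eq:trivial},
\[
\mu[\omega]\le\mu[\omega_\ell]\lesssim N^{-1}+M^\theta N^{-B\theta/2}\lesssim N^{-k}M^\theta.
\]

Lemma~\ref{lem:TS} now gives the weak type estimate throughout the stated ranges, and the $L^\infty$
estimate. The ranges are open. For finite $p$, choose $p_1<p$ in the range; then \eqref{eq:main}
follows from $\|g\|_p^p\lesssim\|g\|_\infty^{p-p_1}\|g\|_{L^{p_1,\infty}}^{p_1}$.
\end{proof}

% ---
\section{Exponential sums with factorable moduli}\label{sec:sums}
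% ---

All the cancellation in this section comes from the following result.

\begin{Deligne}[{\cite[Th\'eor\`eme 8.4]{Deligne}}]
Let $P\in\F_\ell[y_1,\dots,y_\rho]$ have degree $m$ with $2\le m<\ell$, and let its leading form be
nonsingular. Then $|\sum_{y\in\F_\ell^\rho}e(P(y)/\ell)|\le(m-1)^\rho\ell^{\rho/2}$.
\end{Deligne}

We also use two geometric facts from \cite{BH}. Let $\ell$ be large, and let $F$ be a form over
$\F_\ell$ in $d$ variables, of degree $2\le m\le k$, with $\rk(F)\ge\rho\ge1$.
\begin{enumerate}
\item[(G1)] There is an integer $d\times\rho$ matrix $U$ with entries $O(1)$ such that $F(Uy)$ is
nonsingular. For $F=Q$ and $\rho=B$, one matrix $U$ serves over $\C$ and modulo every large prime.
\item[(G2)] If $m\ge3$, $0\le r\le\rho$ and $H\gtrsim1$, then
\[
\#\{h\in\Z^d:|h|\le4H,\ \rk(h\cdot\nabla F)\le r\}\lesssim H^d\min\{H,\ell\}^{r-\rho}.
\]
\end{enumerate}
The first is Bertini's theorem with bounded coefficients, obtained by iterating \cite[Lemma 5]{BH}.
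For the second, the vectors $h$ reduce to points of a variety of bounded degree and codimension at
least $\rho-r$ by \cite[Lemma 1]{BH}, and such vectors are counted in \cite[Lemma 4]{BH}.

The next lemma is the iterated $q$-van der Corput estimate of Diao and Wurzinger
\cite[Section 2]{DW}, with the shift lengths of \cite{BP}. We give the proof because we need a linear
twist and a general polynomial.

\begin{lemma}\label{lem:vdC}
Let $i\ge0$, $i+2\le m\le k$ and $X\ge1$. Let $\ell$ be a large prime, and let $q_1,\dots,q_i$ be
positive integers coprime to $\ell$, such that
\[
q_\nu\lesssim NX^{-2^\nu}\quad(1\le\nu\le i),
\qquad
X^{2^{i+1}}\lesssim\ell\lesssim N^2X^{-2^{i+1}}.
\]
Let $\psi_\nu:\Z^d\to\C$ be periodic modulo $q_\nu$ with $|\psi_\nu|\le1$. Let $P\in\F_\ell[x]$ have
degree at most $m$, and suppose that its part $F$ of degree $m$ has $\rk(F)\ge\rho$, where $\rho\ge0$
is an integer. Then for every weight $v$ and every $\xi$,
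\[
N^{-d}\Bigl|\sum_xv(x/N)\psi_1(x)\cdots\psi_i(x)\,e\bigl(P(x)/\ell+x\cdot\xi\bigr)\Bigr|
\lesssim X^{-\rho}.
\]
\end{lemma}

\begin{proof}
We may assume $\rho\ge1$, and we induct on $i$. For $i=0$, take $U$ from (G1) and split the sum into
the $O(N^{d-\rho})$ cosets of $U\Z^\rho$ which meet $[-2N,2N]^d$. On each coset the polynomial has
leading form $F(Uy)$. Poisson summation and Deligne's Theorem bound the sum over the coset by
$O(N^\rho\ell^{-\rho/2}(1+\ell/N)^\rho)$. The normalized sum is therefore
$O((\ell^{-1/2}+\ell^{1/2}/N)^\rho)=O(X^{-\rho})$.

For $i\ge1$, write the summand as $\psi_1(x)g(x)$ and put $H=N/q_1\gtrsim X^2$. The Cauchy--Schwarz
inequality over the residue classes modulo $q_1$ gives
\[
\Bigl|N^{-d}\sum_x\psi_1(x)g(x)\Bigr|^2
\le H^{-d}\sum_{|h|\le4H}\Bigl|N^{-d}\sum_xg(x+q_1h)\overline{g(x)}\Bigr|.
\]
The inner sum has the original shape, with periods $q_2,\dots,q_i$. Its polynomial has degree at most
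$m-1$, with part $q_1h\cdot\nabla F$ in that degree. By the induction hypothesis with $X^2$ in place
of $X$, the normalized inner sum is $O(X^{-2r(h)})$, where
$r(h)=\min\{\rho,\rk(h\cdot\nabla F)\}$. By (G2), there are $O(H^dX^{2(r-\rho)})$ vectors $h$ with
$r(h)=r$. So the right side is $O(X^{-2\rho})$.
\end{proof}

For $Q$ itself, the matrix $U$ does not depend on the prime. By the Chinese remainder theorem, the
argument for $i=0$ then gives
\begin{equation}\label{eq:Saq}
S(a/q)\lesssim\bigl(q^{-1/2}+q^{1/2}/N\bigr)^B
\end{equation}
whenever $(a,q)=1$ and $q$ is a large prime or a product of two distinct large primes.

We will twice use the following inequality to bound a product of moduli from below. Let $X\ge1$ and
$0\le j\le k-2$, and suppose that $j=k-2$ or $N<X^{2^{j+1}}$. Then
\begin{equation}\label{eq:size}
N^{j+2}X^{-2^{j+1}}\ge N^kX^{-(k-1-j)2^{j+1}}\ge N^kX^{-2^{k-1}},
\end{equation}
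because $k-1-j\le2^{k-2-j}$.

% ---
\section{Proof of Theorem~\ref{thm:circle}}\label{sec:circle}
% ---

We begin with a uniform bound for the fibres of $\nabla Q$. The idea that a polynomial congruence has
few roots in a small box goes back, in one variable, to Konyagin and Steger \cite{KS} and
Coppersmith \cite{Coppersmith}.

\begin{lemma}\label{lem:fibres}
Let $q\in\N$ and $\epsilon>0$. Each of the quantities
\[
q^{-d}\#\{x\bmod q:\nabla Q(x)\equiv v\ (\mathrm{mod}\ q)\}
\quad\text{and}\quad
\bigl|\{x\in[-3,3]^d:|\nabla Q(x)-v|\le1/q\}\bigr|
\]
is $O(q^{\epsilon-B/(k-1)})$, uniformly in $v\in\Z^d$ and $v\in\R^d$ respectively.
\end{lemma}

\begin{proof}
Put $D=k-1$ and take $U$ from (G1) for $Q$. The forms $F_i(y)=(\partial_iQ)(Uy)$ have degree $D$ and
no common zero in $\C^B\setminus\{0\}$. By the Nullstellensatz there are $c,m_1\in\N$ such that $c$
times any monomial of degree at least $m_1$ lies in the ideal of $\Z[y]$ generated by the $F_i$.
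Iterating, for every monomial $y^\alpha$ of degree $m\ge m_1$ we get
\begin{equation}\label{eq:null}
c^ty^\alpha=\sum_{\gamma_1+\dots+\gamma_d=t}A_\gamma(y)F_1(y)^{\gamma_1}\cdots F_d(y)^{\gamma_d},
\qquad t=\Bigl\lfloor\frac{m-m_1}D\Bigr\rfloor+1,
\end{equation}
with integral forms $A_\gamma$ of degree $m-tD$. Assume $\epsilon<1/(2D)$, and choose $m_0\ge m_1$ so
that $t\ge(m+1)(1/D-\epsilon)$ for all $m\ge m_0$. Let $J$ be $m_0+1$ times the number of monomials
of degree less than $m_0$, and put $T=\lfloor q^{1/D-2\epsilon}\rfloor$.

For the first quantity, fix $z\in\Z^d$, put $\widetilde F_i(y)=(\partial_iQ)(z+Uy)-v_i$, and call $y$
a solution if $q$ divides every $\widetilde F_i(y)$. For the second, fix $z\in\R^d$, put
$\widetilde F_i(y)=T^D((\partial_iQ)(z+Uy/T)-v_i)$, and call $y$ a solution if every
$|\widetilde F_i(y)|\le T^D/q$. In both cases the part of $\widetilde F_i$ of degree $D$ is $F_i$. We
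claim that, for sufficiently large $q$, there are fewer than $J$ solutions $y\in\{1,\dots,T\}^B$.
Averaging over $z$ modulo $q$, or over $z$ in a bounded box, then bounds both quantities by
$O(T^{-B})$. This proves the lemma after renaming $\epsilon$.

Suppose that $y_1,\dots,y_J$ are distinct solutions. By Siegel's lemma and the choice of $J$, there
are integers $\nu_j=O(T)$, not all zero, such that the functional $\nu(P)=\sum_j\nu_jP(y_j)$
annihilates all polynomials of degree less than $m_0$. Let $y^\alpha$ be a monomial of least degree
$m$ with $\nu(y^\alpha)\ne0$. By interpolation it exists, and $m_0\le m<J$. Replacing each $F_i$ by
$\widetilde F_i$ changes the right side of \eqref{eq:null} by a polynomial of degree less than $m$.
Therefore
\[
c^t\nu(y^\alpha)=\nu\Bigl(\sum_\gamma A_\gamma\widetilde F_1^{\gamma_1}\cdots\widetilde F_d^{\gamma_d}\Bigr).
\]
The left side is a nonzero integer of size $O(T^{m+1})$. The right side is divisible by $q^t$ in the
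first case, and is $O(T^{m+1}q^{-t})$ in the second. Either way
$q^t\lesssim T^{m+1}\le q^{t-\epsilon}$, which is false for sufficiently large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}(a)]
Define
\[
G(a,q;m):=q^{-d}\sum_{x\bmod q}e\Bigl(\frac{aQ(x)+m\cdot x}q\Bigr),
\qquad
I(z,\zeta):=\int w(y)e(zQ(y)+\zeta\cdot y)\dd y.
\]
Let $G^*(q)$ be the maximum of $|G(a,q;m)|$ over $(a,q)=1$ and $m\in\Z^d$.

We first bound $I$. For $|z|\ge1$, partition the integral smoothly into cubes of side $|z|^{-1/2}$.
If $|z\nabla Q+\zeta|\ge|z|^{1/2+\epsilon}$ throughout a cube, then after rescaling to the unit cube
the phase has gradient at least $|z|^\epsilon$ and bounded higher derivatives. Integration by parts
shows that such cubes contribute less than any power of $1/|z|$. On the other cubes
$|\nabla Q+\zeta/z|\lesssim|z|^{\epsilon-1/2}$. Lemma~\ref{lem:fibres} therefore gives
\begin{equation}\label{eq:I}
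\sup_\zeta|I(z,\zeta)|\lesssim(1+|z|)^{\epsilon-\frac B{2(k-1)}}.
\end{equation}

Next we show that for all primes $\ell$ and all $r\ge1$,
\begin{equation}\label{eq:G}
G^*(\ell^r)\lesssim\ell^{-(r+1)(\frac B{2k}-\epsilon)}.
\end{equation}
For $r=1$, (G1) and Deligne's Theorem give the stronger bound $O(\ell^{-B/2})$. For $r\ge2$, put
$t=\lfloor r/2\rfloor$. Summing first over cosets of $\ell^{r-t}\Z^d$ restricts the sum to those $x$
with $a\nabla Q(x)+m\equiv0\pmod{\ell^t}$. By Lemma~\ref{lem:fibres}, these have density
$O(\ell^{t\epsilon-tB/(k-1)})$. They also have density $O(\ell^{-B})$. Indeed, modulo a large prime
each fibre of $\nabla Q$ has dimension at most $d-B$, since its points at infinity satisfy
$\nabla Q=0$. Now \eqref{eq:G} follows from
\[
\max\Bigl\{1,\frac t{k-1}\Bigr\}\ge\frac{t+1}k\ge\frac{r+1}{2k}.
\]
Choose $\epsilon$ so that $\theta(\frac B{2k}-\epsilon)=1+\eta$ with $\eta>0$. Since
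$G^*(qq')\le G^*(q)G^*(q')$ for coprime $q$ and $q'$,
\begin{equation}\label{eq:series}
\sum_{q\ge1}qG^*(q)^\theta\le\prod_\ell\Bigl(1+O\Bigl(\sum_{r\ge1}\ell^{-1-(r+1)\eta}\Bigr)\Bigr)<\infty.
\end{equation}

Finally, write $\alpha\in\major$ as $a/q+zN^{-k}$ with $q\le N$ and $|z|\le N/q$. Poisson summation
gives
\[
N^{-d}K_{e(\alpha Q)}(\xi)=\sum_{m\in\Z^d}G(a,q;m)\,I\bigl(z,N(\xi-m/q)\bigr).
\]
The points $\zeta=N(\xi-m/q)$ have spacing $N/q\ge\max\{1,|z|\}$. For a large constant $C$, only
$O(1)$ of them satisfy $|\zeta|\le CN/q$, and to these we apply \eqref{eq:I}. For the others the phase
is nonstationary, and $I(z,\zeta)=O_J(|\zeta|^{-J})$ for every $J$. Hence
\[
S(\alpha)\lesssim G^*(q)(1+|z|)^{\epsilon-\frac B{2(k-1)}}.
\]
The $\theta$-th power of the last factor is integrable in $z$ for small $\epsilon$. Summing over $a$
and $q$ with \eqref{eq:series} completes the proof.
\end{proof}

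\begin{proof}[Proof of Theorem~\ref{thm:circle}(b)]
We follow the covering argument of \cite[Section 3]{DW} to show that
\begin{equation}\label{eq:distribution}
|\{\alpha\in\T:S(\alpha)>CT^{-B}\}|\lesssim N^{\epsilon-k}T^{\beta_k}\qquad(T\ge1)
\end{equation}
for a suitable constant $C$. As $\beta_k>2k$, we may assume $T^2\le N$. Let $j\le k-2$ be the largest
integer with $T^{2^{j+1}}\le N$. Consider all products $q=q_1\cdots q_j\ell$ of primes
$q_\nu\eqsim NT^{-2^\nu}$ and $\ell\eqsim N^2T^{-2^{j+1}}$. By \eqref{eq:size} with $X=T^2$,
\[
q\eqsim R:=N^{j+2}T^{2-2^{j+2}}\ge N^kT^{2-2^k}.
\]
Let $Z(\alpha)$ count the reduced fractions $a/q$ with such a denominator which lie within $N^{-k}$
of $\alpha$. Suppose that $\alpha=a/q+zN^{-k}$ with $|z|\le1$. We factor $e(aQ/q)$ by the Chinese
remainder theorem and apply Lemma~\ref{lem:vdC} with $X=T$ and the weight $w\,e(zQ)$. This gives
$S(\alpha)\lesssim T^{-B}$. So it suffices to bound the measure of $\{Z=0\}$.

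We have $\widehat Z(0)\gtrsim R^2N^{-k-\epsilon}$. The Ramanujan sum $c_q(m)$ is bounded by
$\sum_{r\mid(q,m)}r$, so
$|\widehat Z(m)|\lesssim R|m|^\epsilon\min\{N^{-k},|m|^{-1}\}$ for $m\ne0$. By Chebyshev's inequality
and Parseval's identity,
\[
|\{Z=0\}|\le\widehat Z(0)^{-2}\sum_{m\ne0}|\widehat Z(m)|^2\lesssim N^{k+O(\epsilon)}R^{-2},
\]
which proves \eqref{eq:distribution}. We combine this with the following classical bound.

\begin{Weyl}[{\cite[Lemma 4.3]{Birch}, \cite[Lemma 3.3]{BP}}]
If $\alpha\in\minor$, then $S(\alpha)\lesssim N^{\epsilon-\kappa}$, where
$\kappa=\frac B{(k-1)2^{k-1}}$.
\end{Weyl}

\noindent The uniformity in $\xi$ is standard, as the first differencing removes the linear phase;
compare \cite{Magyar}. We conclude that
\[
\int_\minor S^\theta\lesssim N^{\epsilon-k}\int_0^{O(N^{\epsilon-\kappa})}y^{\theta-1-\beta_k/B}\dd y
\lesssim N^{-k-\kappa(\theta-\beta_k/B)+2\epsilon}.\qedhere
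\]
\end{proof}

% ---
\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}
% ---

The following lemma replaces the first van der Corput step. If the correlations $C(h)$ below have
size $c$ for most $h$, then differencing $K_\phi$ pointwise gives $|\mu[\phi]|^2\lesssim M^2c$. The
lemma gives $Mc$ for those $h$, so that the factor $M^2$ is needed only for the exceptional shifts.

\begin{lemma}\label{lem:HS}
Let $q\in\N$ and $H=N/q$. There is a function $W:\Z^d\to[0,\infty)$ with
\begin{equation}\label{eq:W}
\sum_hW(h)=M\qquad\text{and}\qquad W(h)\le M^2H^{-d},
\end{equation}
such that for every $\phi:\Z^d\to\C$,
\[
|\mu[\phi]|^2\le\sum_{|h|\le4H}|C(h)|W(h),
\]
where
\[
C(h):=N^{-d}\sum_xw\Bigl(\frac{x+qh}N\Bigr)w\Bigl(\frac xN\Bigr)\phi(x+qh)\overline{\phi(x)}.
\]
\end{lemma}

\begin{proof}
Let $\Omega=[0,1/q)^d$. With $u$ running over $(\Z/q\Z)^d$, put
\[
m(\xi)=\sum_u\one_A(\xi+u/q),
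\qquad
\Phi(\xi)=\sum_u|K_\phi(\xi+u/q)|^2=(qN)^d\sum_hC(h)e(qh\cdot\xi).
\]
For each $u$, the Cauchy--Schwarz inequality gives
\[
\sum_{u'}\one_A\bigl(\xi+(u+u')/q\bigr)\one_A(\xi'+u'/q)\le\sqrt{m(\xi)m(\xi')}.
\]
Applying Cauchy--Schwarz in \eqref{eq:mu} and tiling $\T^d$ by translates of $\Omega$, we obtain
\begin{align*}
|\mu[\phi]|^2&\le\int_A\int_A|K_\phi(\xi-\xi')|^2\dd\xi\dd\xi'\\
&\le\int_\Omega\int_\Omega\sqrt{m(\xi)m(\xi')}\,\Phi(\xi-\xi')\dd\xi\dd\xi'
=\sum_hC(h)W(h),
\end{align*}
where
\[
W(h):=(qN)^d\Bigl|\int_\Omega\sqrt{m(\xi)}\,e(qh\cdot\xi)\dd\xi\Bigr|^2.
\]
Parseval's identity on $\Omega$ gives $\sum_hW(h)=N^d\int_\Omega m=M$. Since $m$ takes integer values,
$\sqrt m\le m$, and so $W(h)\le(qN)^d|A|^2=M^2H^{-d}$. Lastly, $C(h)=0$ for $|h|>4H$.
\end{proof}

Our first auxiliary prime may be too small for \eqref{eq:Saq} to overcome the factor $M$. We therefore
choose it in terms of $\mu$, by a second moment argument.

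\begin{lemma}\label{lem:first}
Suppose that $Y\ge1$, $MY^{-B}\le N^{-2k}$ and $Y\le P\le N/Y$. Then there is a prime $\ell\eqsim P$
with $\mu[\omega_\ell]\lesssim P^{-1}\log N$.
\end{lemma}

\begin{proof}
Let $Z=\sum_\ell(\omega_\ell-1/\ell)$, summed over the primes of the interval from which $\ell$ is to
be chosen. For $\ell\ne\ell'$, we combine \eqref{eq:omega}, \eqref{eq:trivial} and \eqref{eq:Saq} with
$q=\ell\ell'$ to get
\[
\bigl|\mu[(\omega_\ell-1/\ell)(\omega_{\ell'}-1/\ell')]\bigr|\lesssim M(1/P+P/N)^B\lesssim N^{-2k}.
\]
There are $O(N^2)$ such pairs. Moreover $(\omega_\ell-1/\ell)^2\le(\omega_\ell-1/\ell)+2/\ell$ and
$\sum_\ell1/\ell\lesssim1$. As $\mu$ has mass at most $1$, it follows that
\[
\mu[Z]^2\le\mu[Z^2]\le\mu[Z]+O(1).
\]
Hence $\mu[Z]=O(1)$, and so $\sum_\ell\mu[\omega_\ell]\lesssim1$. This sum has $\gtrsim P/\log N$
terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
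Suppose first that $Y^{\sigma-2}\ge N^{k-2}$. Take a prime $\ell\eqsim N^kY^{-\sigma}$, so that
$N\lesssim\ell\lesssim N^2Y^{-2}$. By \eqref{eq:omega}, \eqref{eq:trivial} and \eqref{eq:Saq},
\[
\mu[\omega]\le\mu[\omega_\ell]\lesssim\ell^{-1}+MY^{-B}\lesssim N^{-k}Y^\sigma.
\]
So we may assume that $Y^{\sigma-2}<N^{k-2}$. Define $X$ and $L$ by $Y=X^\tau$ and $N=X^L$. The
assumption becomes
\begin{equation}\label{eq:L}
L>\frac{2^{k-1}+n-2-2\tau}{k-2}.
\end{equation}

\emph{Choice of the primes.} Let $j\le k-2$ be the largest integer with $2^j\le L$. We claim that
\begin{equation}\label{eq:conditions}
j\ge1,\qquad L\ge n+\tau,\qquad\text{and}\qquad L\ge n+2^{j-1}\ \text{ if }j\ge2.
\end{equation}
All three conditions hold if $L\ge2n$, and the last one is automatic if $n\le2$. In the setting of
Theorem~\ref{thm:generic} we have $n=2$, and \eqref{eq:L} gives $L>3=n+\tau$. In the setting of
Theorem~\ref{thm:main}, \eqref{eq:L} gives the following.
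\begin{itemize}
\item If $k=3$, then $n=\sqrt2$ and $L>3\sqrt2-2>2=n+\tau$.
\item If $k=4$, then $n=2$ and $L>10/3>n+\tau$.
\item If $k=5$, then $n=2\sqrt2$ and $L>5>n+2$. If moreover $j=3$, then $L\ge8>n+4$.
\item If $k\ge6$, then $n\ge k-2\ge4$ and $2^{k-1}=2n^2$, so $L>2n$.
\end{itemize}
This proves \eqref{eq:conditions}. Now choose distinct primes
\[
\ell_1\eqsim NX^{-n},\qquad
\ell_i\eqsim NX^{-2^{i-1}}\quad(2\le i\le j),\qquad
\ell_{j+1}\eqsim N^2X^{-2^j}.
\]
Since $L\ge n+\tau$ and $n\ge\tau$, we have $Y\le NX^{-n}\le N/Y$. By Lemma~\ref{lem:first} we may
arrange that
\begin{equation}\label{eq:first}
\mu[\omega_{\ell_1}]\lesssim\ell_1^{-1}\log N.
\end{equation}
From $2^j\le L$ and \eqref{eq:conditions} we get
\begin{equation}\label{eq:window}
\max\{X^n,X^{2^{i-1}}\}\lesssim\ell_i\lesssim N^2X^{-2^{i-1}}\qquad(2\le i\le j+1).
\end{equation}
By \eqref{eq:size},
\begin{equation}\label{eq:product}
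\ell_1\cdots\ell_{j+1}\eqsim N^{j+2}X^{-(2^{j+1}+n-2)}\ge N^kX^{-(2^{k-1}+n-2)}=N^kY^{-\sigma}.
\end{equation}

\emph{The oscillating terms.} Let $2\le i\le j+1$, and let
$\phi=e((a_1/\ell_1+\dots+a_i/\ell_i)Q)$ with integers $a_1,\dots,a_i$ and $\ell_i\nmid a_i$. We claim
that
\begin{equation}\label{eq:osc}
|\mu[\phi]|\lesssim N^{-k}.
\end{equation}
Apply Lemma~\ref{lem:HS} with $q=\ell_1$, so that $H\eqsim X^n$. In $C(h)$ the factor of modulus
$\ell_1$ cancels. What remains is a sum as in Lemma~\ref{lem:vdC}, with the $i-2$ periods
$\ell_2,\dots,\ell_{i-1}$, the prime $\ell_i$, and $m=k-1\ge i$. The part of degree $k-1$ of its
polynomial is $a_i\ell_1h\cdot\nabla Q$. The size conditions hold by the choice of the primes and
\eqref{eq:window}. Therefore
\[
|C(h)|\lesssim X^{-r(h)},\qquad r(h):=\min\{B,\ \rk(h\cdot\nabla Q\bmod\ell_i)\}.
\]
Note also that $\min\{H,\ell_i\}\gtrsim X^n$ by \eqref{eq:window}.

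In the setting of Theorem~\ref{thm:main}, (G2) shows that $r(h)=r$ for $O(H^dX^{n(r-B)})$ vectors
$|h|\le4H$. By \eqref{eq:W}, and because $\min\{1,z\}\le z^{1/n}$, the sum of $W(h)$ over these
vectors is
\[
\lesssim M\min\{1,MX^{n(r-B)}\}\le M^{1+1/n}X^{r-B}.
\]
Summing over $r$ and recalling that $X=Y^{1+1/n}$, we find that
\[
|\mu[\phi]|^2\lesssim M^{1+1/n}X^{-B}=(MY^{-B})^{1+1/n}\le N^{-2k}.
\]

In the setting of Theorem~\ref{thm:generic}, $r(h)\ge B'$ unless $h\equiv0\pmod{\ell_i}$. There are
$O(H^dX^{-2d})$ such exceptions. Since $X=Y$ and $B'\le d$, \eqref{eq:W} gives
\[
|\mu[\phi]|^2\lesssim MY^{-B'}+M^2Y^{-2d}\lesssim N^{-2k}.
\]
This proves \eqref{eq:osc} in both settings.

\emph{Conclusion.} By \eqref{eq:omega}, the function
$\omega_{\ell_1}\cdots\omega_{\ell_{i-1}}(\omega_{\ell_i}-1/\ell_i)$ is a linear combination of the
functions $\phi$ above, and the absolute values of the coefficients sum to at most $1$. Hence
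\[
\mu[\omega_{\ell_1}\cdots\omega_{\ell_i}]
=\ell_i^{-1}\mu[\omega_{\ell_1}\cdots\omega_{\ell_{i-1}}]+O(N^{-k})\qquad(2\le i\le j+1).
\]
Iterating, and then using \eqref{eq:first} and \eqref{eq:product}, we arrive at
\[
\mu[\omega]\le\mu[\omega_{\ell_1}\cdots\omega_{\ell_{j+1}}]
\lesssim\frac{\log N}{\ell_1\cdots\ell_{j+1}}+N^{-k}\lesssim N^{-k}Y^\sigma\log N.\qedhere
\]
\end{proof}

\end{document}
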